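\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,float}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}
\numberwithin{table}{section}

\def\le{\leqslant}
\def\ge{\geqslant}
\def\cA{\mathcal A}
\def\cC{\mathcal C}
\def\cD{\mathcal D}
\def\cK{\mathcal K}
\def\cT{\mathcal T}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\e{\mathbf e}
\def\eps{\varepsilon}
\def\fl#1{\left\lfloor#1\right\rfloor}

\begin{document}

\title{Polynomial values with missing digits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count the integers $n\le N$ for which all base $b$ digits of $f(n)$ belong to a given set of $b^\alpha$ digits, where $f$ is a nonlinear polynomial. The leading digits of $f(n)$ give the bound $O(N^\alpha)$. We lower the exponent to $3\alpha/(4-\alpha)+o(1)$, for every base, every set of digits and every $f$, and obtain more for special sets of digits. For example, only $O(X^{0.113})$ squares up to $X$ are written with two different decimal digits. For the sequence $\fl{n^c}$ with $1<c\le 4/(4-\alpha)$ we reach the upper bound predicted by the probabilistic model. The proofs combine a theorem of Shmerkin (2019) on self-similar measures with a trigonometric majorant whose spectrum avoids the frequencies to which that theorem does not apply.
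\end{abstract}

\keywords{Missing digits, perfect powers, exponential sums, self-similar measures}
\subjclass[2020]{11A63, 11L07, 28A80}

\maketitle

\section{Introduction}

\subsection{Motivation and set-up}
The distribution of integers with missing digits in residue classes has been studied by Erd\H os, Mauduit and S\'ark\"ozy~\cite{EMS}, Dartyge and Mauduit~\cite{DM} and Konyagin~\cite{Kon}. Much less is known about perfect powers among these integers. Mahler~\cite{Mah} considered squares whose digits are all $0$ or $1$, and it is an old open question which squares have only two different decimal digits, see~\cite[Problem~F24]{Guy}. Diophantine methods apply when there are very few nonzero digits, see for instance~\cite{BBM}. At the other extreme, Maynard~\cite{May} has counted polynomial values when the base is large and few digits are excluded. Here we allow an arbitrary base and an arbitrary set of digits.

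Fix an integer $b\ge 3$ and a set $\cD\subseteq\{0,\ldots,b-1\}$ with $d$ elements, where $2\le d<b$, and put
$$
\alpha=\frac{\log d}{\log b}.
$$
Let $\cC$ be the set of positive integers all of whose base $b$ digits lie in $\cD$. For a real function $f$ we wish to estimate
$$
R_f(N)=\#\{1\le n\le N:~\fl{f(n)}\in\cC\}.
$$
If $f(n)$ has order of magnitude $n^c$ with $c>1$ and its digits behave randomly, then we expect
\begin{equation}\label{eq:conj}
R_f(N)\le N^{\max\{0,\,1-c(1-\alpha)\}+o(1)}.
\end{equation}

For a polynomial $f$, the length of $f(n)$ and its leading $\log_b n$ digits determine $n$ up to $O(1)$ choices. This gives
\begin{equation}\label{eq:triv}
R_f(N)=O(N^\alpha).
\end{equation}
To go further one has to control more digits of $f(n)$ than $n$ itself has.

Some saving can be extracted from the Fourier decay of nonlinear images of Cantor measures, which goes back to Kaufman~\cite{Kau}. By a standard use of the Fej\'er kernel, decay with exponent $\delta$ replaces $\alpha$ in~\eqref{eq:triv} with $1-(1-\alpha)/(1-\delta)$. However, the available values of $\delta$ are small. For the middle third Cantor measure, Mosquera and Shmerkin~\cite{MS} obtain about $0.016$, and Banaji and Yu~\cite{BY} about $0.06$. For thin sets of digits we know of no such result with $\delta$ proportional to $\alpha$.

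Our bounds are those that would follow from $\delta=\alpha/4$ for every set of digits, and from $\delta=0.184$ for two digits in base $3$. They establish~\eqref{eq:conj} for all $1<c\le 4/(4-\alpha)$. For polynomials they fall short of~\eqref{eq:conj}, which remains open.

We begin by cutting the digits into two blocks, as is done for character sums by Banks, Conflitti and Shparlinski~\cite{BCS} and for Weyl sums by Shparlinski and Thuswaldner~\cite{ST}. Following~\cite{Kau}, we linearise the phase in the lower block. It then remains to average a digital exponential sum along a curve. A theorem of Shmerkin~\cite{Shm} gives the expected size of this average when the slope of the curve is close to a fixed irrational number, but says nothing near rational slopes. The slope is proportional to the frequency of the exponential sum, and for an upper bound we are free to choose the frequencies. We show that the troublesome ones can all be omitted at the cost of a factor $N^\eps$.

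\subsection{Outline}
Section~\ref{sec:main} contains the statements of the results.

In Section~\ref{sec:prep} we state the theorem of Shmerkin, estimate some $L^1$-norms and prove a colouring lemma.

In Section~\ref{sec:curves} we bound averages of exponential sums along curves and select the frequencies.

The main results are proved in Section~\ref{sec:proofs}, and Section~\ref{sec:comm} discusses how far they are from being optimal.

\section{Main results}\label{sec:main}

\subsection{Concepts and notation}
We write $\e(z)=\exp(2\pi iz)$ and let $\|z\|$ be the distance from $z$ to $\Z$. For an integer $t\ge0$ put
$$
\cC(t)=\Bigl\{\sum_{j=0}^{t-1}a_jb^j:~a_j\in\cD\Bigr\},\qquad
S_t(\vartheta)=\sum_{y\in\cC(t)}\e(y\vartheta),\qquad
J_t=\int_0^1|S_t(\vartheta)|\,\mathrm d\vartheta .
$$
Clearly
\begin{equation}\label{eq:prod}
S_{s+t}(\vartheta)=S_s(\vartheta)S_t(b^s\vartheta).
\end{equation}
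The nonzero Fourier coefficients of $S_t$ equal $1$, so $J_t\ge1$. The Cauchy inequality and the Parseval identity give $J_t\le d^{t/2}$. Hence the quantities
$$
\lambda=\liminf_{t\to\infty}\frac{\log J_t}{t\log b},\qquad
\kappa=\alpha-\lambda,\qquad \gamma=\frac{2}{2-\kappa}
$$
satisfy
\begin{equation}\label{eq:kappa}
\frac{\alpha}{2}\le\kappa\le\alpha
\qquad\text{and}\qquad
\frac{4}{4-\alpha}\le\gamma<2.
\end{equation}
The number $\kappa$ is a form of the Fourier $\ell^1$-dimension, compare~\cite{CVY}.

The notations $U\ll V$, $V\gg U$ and $U=O(V)$ mean that $|U|\le CV$ for a constant $C$, and $U\asymp V$ means that $U\ll V\ll U$. The constants may depend on $b$, $\cD$, $f$, $\eps$ and the parameter $A$ in Theorem~\ref{thm:cantor}. Terms $o(1)$ refer to $N\to\infty$.

\subsection{Polynomial and Piatetski-Shapiro sequences}
We say that $f$ has \emph{regular growth of order $c$} if, for all large $x$, it is three times continuously differentiable, $f(x)$, $f'(x)$ and $f''(x)$ are positive, and
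\begin{equation}\label{eq:reg}
f^{(i)}(x)\asymp x^{c-i}\quad(i=0,1,2),\qquad f'''(x)\ll x^{c-3}.
\end{equation}
Examples are $x^c$ with $c>1$, and real polynomials of degree $c\ge2$ with positive leading coefficient.

\begin{theorem}\label{thm:main}
If $f$ has regular growth of order $c>1$, then
$$
R_f(N)\le N^{1-(1-\alpha)\min\{c,\gamma\}+o(1)}.
$$
\end{theorem}

For $c\le\gamma$ this is the conjectured bound~\eqref{eq:conj}. By~\eqref{eq:kappa} we have the following two special cases.

\begin{cor}\label{cor:PS}
For $1<c\le4/(4-\alpha)$ we have
$$
\#\{n\le N:~\fl{n^c}\in\cC\}\le N^{1-c(1-\alpha)+o(1)}.
$$
\end{cor}

\begin{cor}\label{cor:poly}
For every $f\in\R[X]$ of degree at least $2$ with positive leading coefficient we have
$$
R_f(N)\le N^{\beta+o(1)},\qquad\text{where}\quad
\beta=\frac{2\alpha-\kappa}{2-\kappa}\le\frac{3\alpha}{4-\alpha}.
$$
\end{cor}

Note that $3\alpha/(4-\alpha)<\alpha$ for all $0<\alpha<1$. For particular sets of digits we can say more about $\beta$.

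\begin{cor}\label{cor:special}
If $d=2$, then
\begin{equation}\label{eq:two}
\beta\le\frac{2\alpha-\kappa_b}{2-\kappa_b},\qquad\text{where}\quad
\kappa_b=\log_b\Bigl(b\sin\frac{\pi}{2b}\Bigr).
\end{equation}
If $\cD$ consists of consecutive integers, then
\begin{equation}\label{eq:interval}
\beta=\frac{\alpha}{2-\alpha}+O\Bigl(\frac{\log\log 3d}{\log b}\Bigr)
\end{equation}
with an absolute implied constant.
\end{cor}

Table~\ref{tab:two} compares~\eqref{eq:two} with~\eqref{eq:triv}. Taking $f(X)=X^2$ and $b=10$ and summing over all pairs of digits, we see that the number of squares up to $X$ with at most two different decimal digits is
$$
O(X^{0.113}),
$$
whereas~\eqref{eq:triv} gives the exponent $0.1505\ldots$.

\begin{table}[H]
\begin{tabular}{|c||c|c|c|c|}
\hline
$b$ & $3$ & $4$ & $5$ & $10$\\
\hline
$\alpha$ & $0.631$ & $0.500$ & $0.431$ & $0.302$\\
\hline
bound~\eqref{eq:two} & $0.548$ & $0.410$ & $0.342$ & $0.226$\\
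\hline
\end{tabular}
\medskip
\caption{Exponents for two admissible digits, rounded up.}\label{tab:two}
\end{table}

The last bound of Corollary~\ref{cor:poly} depends only on $\alpha$. It therefore extends to sets defined by forbidding blocks of digits, such as the multiplicatively invariant sets of Glasscock, Moreira and Richter~\cite{GMR}.

\begin{cor}\label{cor:blocks}
Let $g\ge2$ be an integer, and let $\cA$ be a set of positive integers such that every block of consecutive base $g$ digits of an element of $\cA$ represents an element of $\cA\cup\{0\}$. Suppose that $\#(\cA\cap[1,N])\le N^{a+o(1)}$ with $0\le a<1$. Then, for $f$ as in Corollary~\ref{cor:poly},
$$
\#\{n\le N:~\fl{f(n)}\in\cA\}\le N^{3a/(4-a)+o(1)}.
$$
\end{cor}

For instance, $O(N^{0.631})$ integers $n\le N$ have a square with no two adjacent binary ones. In this case $a=0.694\ldots$.

\subsection{Integers in nonlinear images of Cantor sets}
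All of the above follows from one counting result. For an integer $s\ge0$ let
$$
\cK_s=\bigcup_{u\in\cC(s)}\bigl[ub^{-s},(u+1)b^{-s}\bigr].
$$
These sets decrease with $s$, and $\cK_s$ has measure $b^{-(1-\alpha)s}$.

\begin{theorem}\label{thm:cantor}
Let $A\ge1$, $N\ge2$ and $\eps>0$. Let $I\subseteq[0,1]$ be a closed interval, and suppose that $F\in C^3(I)$ is real valued and satisfies
\begin{equation}\label{eq:F}
|F'|,\ |F''|,\ |F'''|\le AN\qquad\text{and}\qquad |F''|\ge N/A
\end{equation}
on $I$. Then for every integer $s\ge0$ with $b^s\le N^\gamma$ we have
$$
\#\bigl(\Z\cap F(I\cap\cK_s)\bigr)\ll N^{1+\eps}b^{-(1-\alpha)s}.
$$
\end{theorem}

The bound is trivial for $b^s\le N$, so the content of the theorem is the longer range.

\section{Preparations}\label{sec:prep}

\subsection{Self-similar measures}
We use the following special case of a theorem of Shmerkin~\cite[Theorem~6.2]{Shm} on homogeneous self-similar measures with exponential separation.

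\begin{lemma}\label{lem:Shm}
Let $B>1$. Let $\eta_1,\eta_2,\ldots$ be independent, identically distributed random variables with values in a finite set $E\subseteq\R$, each value being taken with probability at most $1/B$. Suppose that there is $\delta>0$ such that, for infinitely many $n$,
$$
\Bigl|\sum_{i=1}^n(a_i-a_i')B^{-i}\Bigr|\ge\delta^n
$$
for all distinct $(a_1,\ldots,a_n),(a_1',\ldots,a_n')\in E^n$. Then for every $\eps>0$ there is $C$ such that $\sum_{i\ge1}\eta_iB^{-i}$ lies in any given interval of length $r\le1$ with probability at most $Cr^{1-\eps}$.
\end{lemma}

\subsection{Bounds for $L^1$-norms}
First we compare $|S_L|$ with a step function.

\begin{lemma}\label{lem:step}
Let $L\ge1$ and $B=b^L$, and for $v=0,\ldots,B-1$ put
$$
w(v)=\max_{v/B\le\vartheta\le(v+1)/B}|S_L(\vartheta)|.
$$
Then $0<w(v)\le d^L$ and
$$
B\le\sum_{v=0}^{B-1}w(v)\le8BJ_L .
$$
\end{lemma}

\begin{proof}
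The bounds on $w(v)$ are clear, and the sum is at least $BJ_L\ge B$. Furthermore,
$$
w(v)\le\int_{v/B}^{(v+1)/B}\bigl(B|S_L(\vartheta)|+|S_L'(\vartheta)|\bigr)\,\mathrm d\vartheta .
$$
Since $S_L$ has degree less than $B$, the Bernstein inequality in $L^1$ gives $\int_0^1|S_L'|\le2\pi BJ_L$. Summing over $v$ completes the proof.
\end{proof}

Next we improve~\eqref{eq:kappa} for two families of digit sets.

\begin{lemma}\label{lem:L1}
If $d=2$, then $\kappa\ge\kappa_b$. If $\cD$ consists of consecutive integers, then $\lambda\ll\log\log(3d)/\log b$ with an absolute implied constant.
\end{lemma}

\begin{proof}
By~\eqref{eq:prod},
$$
J_{t+1}=\int_0^1|S_t(\vartheta)|\,G(\vartheta)\,\mathrm d\vartheta,
\qquad\text{where}\quad
G(\vartheta)=\frac1b\sum_{i=0}^{b-1}\Bigl|S_1\Bigl(\frac{\vartheta+i}{b}\Bigr)\Bigr|.
$$
Hence $b^\lambda\le\max G$.

If $\cD=\{a_1,a_2\}$, the substitution $\vartheta\mapsto(a_2-a_1)\vartheta$ shows that $J_t$ is the same as for $\cD=\{0,1\}$. For the latter set $|S_1(\vartheta)|=2|\cos\pi\vartheta|$. Thus, for some $0\le\psi<\pi/b$,
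$$
G(\vartheta)=\frac2b\sum_{i=0}^{b-1}\sin\Bigl(\psi+\frac{\pi i}b\Bigr)
=\frac{2\cos(\psi-\pi/(2b))}{b\sin(\pi/(2b))}\le\frac{2}{b\sin(\pi/(2b))}.
$$
This proves the first claim. For consecutive digits we have $|S_1(\vartheta)|\le\min\{d,\|\vartheta\|^{-1}\}$, so $\max G\ll\log 3d$, which proves the second.
\end{proof}

\subsection{A colouring lemma}
For $z>0$ let $\langle z\rangle$ denote the unique number of the form $b^jz$, $j\in\Z$, in the interval $(1/b,1]$.

\begin{lemma}\label{lem:colour}
Let $\omega>0$ and $z\in[1/b,1]$, and let $H\ge1$ and $\ell\ge2$ be integers. The set $\{1,\ldots,H\}$ can be coloured with at most
$$
(5\ell)^3H^{\log_b(5\ell)/\ell}
$$
colours so that any $h>h'$ of the same colour satisfy
$$
\bigl|\langle(h-h')\omega\rangle-z\bigr|\ge b^{-2\ell}.
$$
\end{lemma}

\begin{proof}
Put $r_j=b^{-j}/\omega$. We have to separate all pairs $h>h'$ for which
\begin{equation}\label{eq:forb}
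|h-h'-zr_j|<b^{-2\ell}r_j
\end{equation}
holds for some $j\in\Z$. This inequality forces $1/2\le r_j\le2bH$, which leaves at most $\log_bH+4$ consecutive values of $j$. We divide them into at most $\ell^{-1}\log_bH+3$ groups, each of at most $\ell$ consecutive values.

Fix a group, and let $\Delta=b^{-2\ell}\max r_j$, the maximum being over the group. For $j$ in the group we have $zr_j/\Delta\ge b^\ell\ge9$, and~\eqref{eq:forb} implies
$$
\bigl|\fl{h/\Delta}-\fl{h'/\Delta}-zr_j/\Delta\bigr|<2.
$$
So the difference $\fl{h/\Delta}-\fl{h'/\Delta}$ belongs to a fixed set of at most $4\ell$ positive integers. Colouring the nonnegative integers greedily in increasing order, we need at most $4\ell+1\le5\ell$ colours to separate all pairs with a difference in this set. We give $h$ the colour of $\fl{h/\Delta}$.

The product of these colourings over all groups has the required properties.
\end{proof}

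\section{Averages of exponential sums along curves}\label{sec:curves}

\subsection{Slopes close to an irrational number}
Let $\eps,\rho,C>0$. We call $\sigma\in[1/b,1]$ an \emph{$(\eps,\rho,C)$-good slope} if
\begin{equation}\label{eq:good}
\sum_{\substack{x\in\cC(t)\\ xb^{-t}\in I}}\bigl|S_s\bigl(\varphi(xb^{-t})\bigr)\bigr|\le C\,d^{\,t}\,b^{(\lambda+\eps)s}
\end{equation}
for all integers $0\le s\le t$, all closed intervals $I\subseteq[0,1]$ and all real $\varphi\in C^1(I)$ with $|\varphi'-\sigma|\le\rho$ on $I$.

The next result is a weighted form of the bound in~\cite{Shm} for slices of Sierpi\'nski carpets, together with its stability under perturbation of the line.

\begin{lemma}\label{lem:irr}
For every $\eps>0$ and every irrational $\sigma\in[1/b,1]$ there are $\rho,C>0$ such that $\sigma$ is $(\eps,\rho,C)$-good.
\end{lemma}

\begin{proof}
By the definition of $\lambda$ we can fix $L\ge1$ such that $B=b^L$ satisfies
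$$
8J_L\le B^{\lambda+\eps/3}.
$$
Let $w$ be as in Lemma~\ref{lem:step} and put $W=\sum_vw(v)$. For $0\le V<B^n$ let $w_n(V)$ be the product of the values of $w$ at the $n$ base $B$ digits of $V$.

\smallskip
\emph{Step 1: points near a line.}
Let $(u_i,v_i)$, $i\ge1$, be independent random elements of $\cC(L)\times\{0,\ldots,B-1\}$, equal to $(u,v)$ with probability
$$
\frac{w(v)}{d^LW}\le\frac1B .
$$
Put $\eta_i=v_i-\sigma u_i$. As $\sigma$ is irrational, $\eta_i$ determines $(u_i,v_i)$. We have
$$
\sum_{i=1}^n\eta_iB^{-i}=B^{-n}(V-\sigma U),\qquad
U=\sum_{i=1}^nu_iB^{n-i},\quad V=\sum_{i=1}^nv_iB^{n-i},
$$
and distinct sequences give distinct pairs $(U,V)$.

Let $q$ be a large denominator of a convergent of $\sigma$, and choose $n$ with $B^n\le q<B^{n+1}$. By the theory of continued fractions, $\|k\sigma\|\ge1/(2q)$ for $0<|k|<q$. For this $n$ the above sums are therefore at least $B^{-2n-1}/2$ apart. There are infinitely many such $n$, so Lemma~\ref{lem:Shm} applies.

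Now let $n$ be any large integer and let $z\in\R$. If $|V-\sigma U-z|\le2$, then $\sum_{i\ge1}\eta_iB^{-i}$ is within $3B^{-n}$ of $zB^{-n}$. Hence, with $C_1$ independent of $n$ and $z$,
$$
\sum_{\substack{U\in\cC(Ln),\ 0\le V<B^n\\ |V-\sigma U-z|\le2}}w_n(V)
\le C_1(d^LW)^nB^{-(1-\eps/3)n}\le C_1B^{(\alpha+\lambda+2\eps/3)n}.
$$
We fix $n$ so large that also $C_1\le B^{\eps n/3}$, and put $Q=B^n$. Then
\begin{equation}\label{eq:line}
\sum_{\substack{U\in\cC(Ln),\ 0\le V<Q\\ |V-\sigma U-z|\le2}}w_n(V)\le Q^{\alpha+\lambda+\eps}
\qquad\text{for all } z\in\R.
\end{equation}

\smallskip
\emph{Step 2: iteration along the curve.}
Put $\rho=1/Q$, and let $s$, $t$, $I$ and $\varphi$ be as in~\eqref{eq:good}. Let $m=\fl{s/(Ln)}$ and $s_0=Lnm$. To each point $\xi=xb^{-t}\in I$ with $x\in\cC(t)$, and each $0\le i\le m$, we attach the \emph{cell of level $i$}
$$
(X_i,Y_i)=\bigl(\fl{Q^i\xi},\fl{Q^i\varphi(\xi)}\bigr).
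$$
For $i\ge1$ write
$$
U_i=X_i-QX_{i-1}\in\cC(Ln),\qquad V_i=Y_i-QY_{i-1}\in\{0,\ldots,Q-1\}.
$$
The cell of level $i$ determines all cells of lower level. We give it the weight $w_n(V_1)\cdots w_n(V_i)$. The numbers $V_1,\ldots,V_m$ are the first base $Q$ digits of the fractional part of $\varphi(\xi)$. So~\eqref{eq:prod} and the definition of $w$ give
\begin{equation}\label{eq:weight}
|S_s(\varphi(\xi))|\le d^{\,s-s_0}\,w_n(V_1)\cdots w_n(V_m).
\end{equation}

Since $|\varphi'|\le2$, there are at most three cells of level $0$. Suppose that $\xi$ and $\xi'$ have the same cell of level $i-1$. Then $|\xi-\xi'|<Q^{1-i}$, and by the mean value theorem the values of $Q^i(\varphi(\xi)-\sigma\xi)$ at these two points differ by at most $\rho Q=1$. Also, $Y_i-\sigma X_i$ differs from $Q^i(\varphi(\xi)-\sigma\xi)$ by less than $1$. Thus all pairs $(U_i,V_i)$ that extend a given cell of level $i-1$ satisfy
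$$
|V_i-\sigma U_i-z|\le2
$$
for some $z$ that depends only on this cell. By~\eqref{eq:line} and induction, the cells of level $m$ have total weight at most
$$
3Q^{(\alpha+\lambda+\eps)m}=3d^{\,s_0}b^{(\lambda+\eps)s_0}.
$$
Each of them comes from at most $d^{\,t-s_0}$ values of $x$. In view of~\eqref{eq:weight}, we obtain~\eqref{eq:good} with $C=3d^{Ln}$.
\end{proof}

\subsection{Selection of frequencies}
Lemma~\ref{lem:irr} gives no control of $\rho$ and $C$ in terms of $\sigma$. We now combine it with compactness and Lemma~\ref{lem:colour}.

\begin{lemma}\label{lem:freq}
For every $\eps>0$ there are $\rho,C>0$ with the following property. For every real $\omega>0$ and every integer $H\ge1$ there is a set $\cT\subseteq\{1,\ldots,H\}$ with
$$
\#\cT\ge C^{-1}H^{1-\eps}
$$
such that $\langle(h-h')\omega\rangle$ is $(\eps,\rho,C)$-good for all $h>h'$ in $\cT$.
\end{lemma}

\begin{proof}
Enumerate the rational numbers in $[1/b,1]$ as $z_1,z_2,\ldots$, and choose integers $\ell_i\ge2$ growing so fast that
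$$
\sum_{i\ge1}\frac{\log_b(5\ell_i)}{\ell_i}\le\eps.
$$
Surround $z_i$ with the open interval of radius $b^{-2\ell_i}$. Surround each irrational $\sigma\in[1/b,1]$ with the open interval of radius $\rho_\sigma/2$, where $\rho_\sigma$ and $C_\sigma$ are given by Lemma~\ref{lem:irr}. Finitely many of these intervals cover $[1/b,1]$, say those around $z_1,\ldots,z_k$ and $\sigma_1,\ldots,\sigma_r$. Put
$$
\rho=\tfrac12\min_j\rho_{\sigma_j},\qquad
C=\max\Bigl\{\max_jC_{\sigma_j},\ \prod_{i=1}^k(5\ell_i)^3\Bigr\}.
$$
None of these choices depends on $\omega$ or $H$.

Suppose that $\tau\in[1/b,1]$ satisfies $|\tau-z_i|\ge b^{-2\ell_i}$ for all $i\le k$. Then $|\tau-\sigma_j|<\rho_{\sigma_j}/2$ for some $j$. So $|\varphi'-\tau|\le\rho$ implies $|\varphi'-\sigma_j|\le\rho_{\sigma_j}$, and $\tau$ is $(\eps,\rho,C)$-good.

Apply Lemma~\ref{lem:colour} to each pair $(z_i,\ell_i)$, $i\le k$. The product of the $k$ colourings uses at most $CH^\eps$ colours, and we take for $\cT$ a largest colour class.
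\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:cantor}}
We may assume that $N$ is large. Put $t=\fl{s/2}$. Since $\cK_s\subseteq\cK_{2t}$ and $\eps$ is arbitrary, it is enough to show that $Z=\#(\Z\cap F(I\cap\cK_{2t}))$ satisfies
\begin{equation}\label{eq:goal}
Z\ll N^{1+2\eps}d^{\,2t}b^{-2t}.
\end{equation}
The hypothesis $b^s\le N^\gamma$ and the inequality $\kappa<1$ give
\begin{equation}\label{eq:range}
b^{(2-\kappa)t}\le N\qquad\text{and}\qquad b^t\le N/A.
\end{equation}

Each of the $d^{\,2t}$ intervals that make up $\cK_{2t}$ contributes at most $ANb^{-2t}+1$ to $Z$. This proves~\eqref{eq:goal} if $b^{2t}<16AN$. From now on we assume that
$$
H=\fl{\frac{b^{2t}}{16AN}}\ge1,
$$
so that each of these intervals contributes at most $1$. Note that $H\asymp b^{2t}/N$ and $H\le N$.

Let $\rho$ and $C$ be given by Lemma~\ref{lem:freq}. After cutting $I$ into $O(1)$ pieces we may assume that its length is at most $\rho/A^2$. Fix $\xi_0\in I$. By~\eqref{eq:F},
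\begin{equation}\label{eq:flat}
\Bigl|\frac{F''(\xi)}{F''(\xi_0)}-1\Bigr|\le\rho\qquad(\xi\in I).
\end{equation}
Let $\cT$ be the set that Lemma~\ref{lem:freq} provides for this $H$ and for $\omega=|F''(\xi_0)|b^{-2t}$.

\smallskip
\emph{Splitting the digits.}
Every $u\in\cC(2t)$ has a unique representation $u=b^tx+y$ with $x,y\in\cC(t)$. Suppose that $\xi\in I\cap[ub^{-2t},(u+1)b^{-2t}]$ and $F(\xi)\in\Z$. If $xb^{-t}\notin I$, then the left endpoint of $I$ lies in $(xb^{-t},(x+1)b^{-t}]$, which determines $x$. This accounts for at most $d^{\,t}$ values of $u$.

If $xb^{-t}\in I$, put
$$
\Phi(x,y)=F(xb^{-t})+F'(xb^{-t})b^{-2t}y .
$$
By the Taylor formula and~\eqref{eq:F},
\begin{equation}\label{eq:near}
\|\Phi(x,y)\|\le|F(\xi)-\Phi(x,y)|\le2ANb^{-2t}\le\frac1{8H}.
\end{equation}
Let $P$ be the number of pairs $x,y\in\cC(t)$ with $xb^{-t}\in I$ and $\|\Phi(x,y)\|\le1/(8H)$. We have shown that
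\begin{equation}\label{eq:ZP}
Z\le P+d^{\,t}.
\end{equation}

\smallskip
\emph{The majorant.}
For every pair counted by $P$ and every $h\in\cT$, the real part of $\e(h\Phi(x,y))$ is at least $1/\sqrt2$. Hence
$$
\frac12P(\#\cT)^2\le\sum_{\substack{x\in\cC(t)\\ xb^{-t}\in I}}\ \sum_{y\in\cC(t)}
\Bigl|\sum_{h\in\cT}\e\bigl(h\Phi(x,y)\bigr)\Bigr|^2 .
$$
Let $\cT^*$ be the set of positive differences of elements of $\cT$. Each of them has at most $\#\cT$ representations. Expanding the square and summing over $y$, we obtain
\begin{equation}\label{eq:P}
P\ll\frac1{\#\cT}\Bigl(d^{\,2t}+\sum_{h\in\cT^*}\Sigma(h)\Bigr),
\qquad
\Sigma(h)=\sum_{\substack{x\in\cC(t)\\ xb^{-t}\in I}}\bigl|S_t\bigl(hb^{-2t}F'(xb^{-t})\bigr)\bigr|.
\end{equation}

\smallskip
\emph{Estimate of $\Sigma(h)$.}
Let $h\in\cT^*$ and write $\tau=\langle h\omega\rangle=b^jh\omega$. This slope is $(\eps,\rho,C)$-good. Since $h\omega\le HANb^{-2t}<1$, we have $j\ge0$. By~\eqref{eq:F},
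$$
b^j\le\frac1{h\omega}\le\frac{Ab^{2t}}{hN}.
$$
Thus $b^j\ll H/h$, and $j\le t$ by~\eqref{eq:range}.

Put $\varphi=\pm hb^{j-2t}F'$, with the sign of $F''(\xi_0)$. Then $\varphi'=\tau F''/F''(\xi_0)$, so $|\varphi'-\tau|\le\rho$ on $I$ by~\eqref{eq:flat}. Since $|S_{t-j}|$ is even, \eqref{eq:prod} gives
$$
\bigl|S_t\bigl(hb^{-2t}F'(\xi)\bigr)\bigr|\le d^{\,j}\,|S_{t-j}(\varphi(\xi))|.
$$
We now apply~\eqref{eq:good} and recall that $d=b^{\kappa+\lambda}$. This yields
$$
\Sigma(h)\ll d^{\,t+j}b^{(\lambda+\eps)(t-j)}
\le d^{\,2t}b^{(\eps-\kappa)t}b^{\kappa j}
\ll N^\eps d^{\,2t}b^{-\kappa t}(H/h)^\kappa .
$$

\smallskip
\emph{Conclusion.}
As $\kappa<1$, we have $\sum_{h\le H}(H/h)^\kappa\ll H$. Inserting this and the bound $\#\cT\gg HN^{-\eps}$ in~\eqref{eq:P}, we find
$$
P\ll N^{2\eps}d^{\,2t}\bigl(H^{-1}+b^{-\kappa t}\bigr).
$$
The term $d^{\,t}$ in~\eqref{eq:ZP} is at most $d^{\,2t}b^{-\kappa t}$, because $\kappa\le\alpha$. Finally $H^{-1}\ll Nb^{-2t}$, and $b^{-\kappa t}\le Nb^{-2t}$ by~\eqref{eq:range}. This proves~\eqref{eq:goal}. \qed

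\subsection{Proof of Theorem~\ref{thm:main}}
We discard $O(1)$ small values of $n$ and restrict $f$ to a half-line on which it is increasing and satisfies~\eqref{eq:reg}. For a large integer $m$ we count those $n$ with $b^{m-1}\le f(n)<b^m$ and $\fl{f(n)}\in\cC$. Put
$$
N_m=b^{m/c},\qquad I=[1/b,1],\qquad F(\xi)=f^{-1}(b^m\xi).
$$
Then $F\asymp N_m$ on $I$. With the derivatives of $f$ evaluated at $F(\xi)$, we have
$$
F'=\frac{b^m}{f'},\qquad
F''=-\frac{b^{2m}f''}{(f')^3},\qquad
F'''=\frac{b^{3m}\bigl(3(f'')^2-f'f'''\bigr)}{(f')^5}.
$$
By~\eqref{eq:reg}, the conditions~\eqref{eq:F} hold with $N_m$ in place of $N$ and with $A$ depending only on $f$.

Let $\mu=\min\{c,\gamma\}$ and $s=\fl{\mu m/c}$. Then $s\le m$ and $N_m^\mu/b<b^s\le N_m^\gamma$. For each $n$ under consideration, the point $\xi=b^{-m}f(n)$ lies in $I\cap\cK_m\subseteq I\cap\cK_s$, and $F(\xi)=n$. By Theorem~\ref{thm:cantor} the number of such $n$ is
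$$
O\bigl(N_m^{1-(1-\alpha)\mu+\eps}\bigr).
$$
The exponent is positive, since
\begin{equation}\label{eq:beta}
1-(1-\alpha)\gamma=\frac{2\alpha-\kappa}{2-\kappa}>0.
\end{equation}
Summing over all $m$ with $N_m\ll N$ completes the proof. \qed

\subsection{Proofs of the corollaries}
Corollaries~\ref{cor:PS} and~\ref{cor:poly} follow from Theorem~\ref{thm:main}, \eqref{eq:kappa} and~\eqref{eq:beta}.

The derivative of $(2\alpha-\kappa)/(2-\kappa)$ with respect to $\kappa$ lies in $[-2,0]$ for $0\le\kappa\le1$. Hence Corollary~\ref{cor:special} follows from Lemma~\ref{lem:L1}.

For Corollary~\ref{cor:blocks}, take a large integer $L$ and put
$$
b=g^L,\qquad \cD=(\cA\cup\{0,1\})\cap[0,b).
$$
Every base $b$ digit of an element of $\cA$ is represented by a block of its base $g$ digits, so $\cA\subseteq\cC$. Given $\eps>0$ with $a+\eps<1$, we have $\alpha\le a+\eps$ once $L$ is large enough. We apply Corollary~\ref{cor:poly} and let $\eps\to0$. \qed

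\section{Comments}\label{sec:comm}

Within its range, Theorem~\ref{thm:cantor} is sharp apart from the factor $N^\eps$. Indeed, let $I=[0,1]$ and $|F'|\gg N$. The conditions~\eqref{eq:F} are unchanged when $F$ is replaced with $F+\vartheta$. The mean of the counting function over $0\le\vartheta\le1$ is the measure of $F(\cK_s)$, which is $\gg Nb^{-(1-\alpha)s}$.

For the Cantor set $\cK=\bigcap_s\cK_s$, the theorem gives $\#(\Z\cap F(I\cap\cK))\ll N^{\beta+\eps}$. If $0\in\cD$, no exponent below $\alpha/2$ is possible here: for $N=b^{2t}$ and $F(\xi)=N\xi^2$, the set $F(\cK)$ contains the $N^{\alpha/2}$ integers $x^2$ with $x\in\cC(t)$. By~\eqref{eq:interval}, for $\cD=\{0,\ldots,d-1\}$ the ratio of $\beta$ to $\alpha/2$ tends to $1$ as $d\to\infty$ and $\alpha\to0$. A proof of~\eqref{eq:conj} for polynomials and thin sets of digits must therefore use more about $f$ than the sizes of the derivatives in~\eqref{eq:F}.

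Because of the compactness argument in Lemma~\ref{lem:freq}, our exponents are explicit but the implied constants are not.

\end{document}
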